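\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\pin}{\partial^{-1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Large-data inviscid limit for a fluid-particle system]
{Large-data inviscid limit and exponential relaxation for the one-dimensional compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent friction force}
\author{Claude}
\date{Autonomous unpublished manuscript}

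\begin{abstract}
We study a compressible fluid coupled to Brownian particles by a friction force proportional to the fluid density. The setting is the one-dimensional torus, with any adiabatic exponent $\gamma>1$. For this system, global inviscid solutions and the global inviscid limit have been known for small smooth perturbations of equilibrium. We obtain both for data of arbitrary size. The fluid data need only have finite energy and may contain jumps and vacuum. The particle distribution is bounded and has an exponential tail. We prove that viscous solutions converge to equilibrium at an exponential rate independent of the small viscosity. As the viscosity vanishes, a subsequence converges on the whole time axis to a global entropy solution of the Euler-Vlasov-Fokker-Planck system, which relaxes at the same rate. This solution agrees with the classical one while the latter exists, and classical solutions do break down. The main step is a pointwise bound on the particle distribution, uniform in time and viscosity, that requires no upper or lower bound on the fluid density.
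\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin spray of Brownian particles in a barotropic gas is described by the Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system. In one space dimension it reads
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+P(\rho))_x=\mu u_{xx}+\rho(j-nu),\\
&F_t+vF_x=\rho\big((v-u)F+F_v\big)_v .
\end{aligned}\right.
\end{equation}
Here $x\in\T=\R/\mathbb Z$ and $v\in\R$. The fluid has density $\rho$, velocity $u$, momentum $m=\rho u$, viscosity $\mu>0$ and pressure $P=c_0\rho^\gamma$, with $c_0>0$ and $\gamma>1$. The particles have distribution $F(t,x,v)\ge0$, density $n=\int F\dd v$ and momentum $j=\int vF\dd v$. Setting $\mu=0$ gives the Euler-VFP system of Carrillo, Goudon and Lafitte \cite{CGL}:
\begin{equation}\label{EU}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+P(\rho))_x=\rho(j-nu),\\
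&F_t+vF_x=\rho\big((v-u)F+F_v\big)_v .
\end{aligned}\right.
\end{equation}

Li, Ni and Wang \cite{LNW} showed in three dimensions that, near equilibrium, the particles can take over the role of viscosity. For small $H^3$ perturbations they obtained estimates uniform in $\mu$, a global inviscid limit, and global decaying Euler-VFP solutions. We ask whether this stabilization persists far from equilibrium, where shocks and vacuum occur. For one-dimensional flows we prove that it does, with no restriction on the size of the data.

\subsection{Brief review of previous results}
Near equilibrium, the viscous system with density-dependent friction was solved in \cite{LMW,LNWu}, and the inviscid system with constant friction by Duan and Liu \cite{DL}. Work after \cite{LNW} treats critical Besov spaces \cite{LScrit}, thermal effects \cite{LNX} and the low Mach number limit \cite{LNZ}. Planar rarefaction waves are studied in \cite{LWW,LWW2}. These results are perturbative.

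For large data and fixed viscosity, Mellet and Vasseur \cite{MV} constructed weak solutions in three dimensions with constant friction. The closest work to ours is that of Li and Shou \cite{LS}. They proved that \eqref{NS} is globally well-posed and that its solutions converge to equilibrium. Their convergence has no rate. Their bound on $F$ is $e^{t\sup\rho}\|F_0\|_{L^\infty}$, and their bound on $\sup\rho$ depends on $\mu$. Choi and Shvydkoy \cite{CS} obtained exponential relaxation for a viscous model with a mollified drag force, in dimensions one and two and for particular exponents.

For a gas without particles, Chen and Perepelitsa \cite{CP} justified the large-data inviscid limit on the line, locally in time. Their proof builds on the compensated compactness theory in \cite{DiP,LPT,LPS}. For sprays without Brownian motion, local classical solutions are due to Baranger and Desvillettes \cite{BD}. In one dimension, Cao and Jiang \cite{CJ} constructed bounded entropy solutions of an Euler-Vlasov system, and Cao and Wang \cite{CW} treated the inviscid limit of the Burgers-Vlasov system. We know of no earlier large-data result on global existence, the inviscid limit, or relaxation for \eqref{EU}.

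\subsection{Main results}
The masses $\bar\rho=\int\rho\dd x$ and $\bar n=\int n\dd x$ are conserved and may be any positive numbers. By Galilean invariance we take the total momentum to be zero. The equilibrium is then $(\rho,u,F)=(\bar\rho,0,\bar nM)$, where $M=(2\pi)^{-1/2}e^{-v^2/2}$. Put $\theta=\frac{\gamma-1}2$ and
\[
\Pi(\rho|\hat\rho)=\frac{P(\rho)-P(\hat\rho)-P'(\hat\rho)(\rho-\hat\rho)}{\gamma-1},\qquad
\mathfrak h=F\log\frac F{\bar nM}-F+\bar nM .
\]
The relative free energy and the frictional dissipation are
\[
H=\int_\T\Big(\frac{m^2}{2\rho}+\Pi(\rho|\bar\rho)+\int_\R\mathfrak h\dd v\Big)\dd x,\qquad
D=\iint_{\T\times\R}\rho\,\frac{|(v-u)F+F_v|^2}{F}\dd v\dd x .
\]
Where $\rho=0$, the quotient $m^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise. We assume that $\rho_0\ge0$, $F_0\geq0$ and, for some $\alpha>0$ and $K<\infty$,
\begin{equation}\label{data}
\int_\T(m_0+j_0)\dd x=0,\qquad H(0)+\|e^{\alpha|v|}F_0\|_{L^1\cap L^\infty}\le K .
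\end{equation}
For the viscous system we also require, as in \cite{CP}, a weak bound on the density gradient:
\begin{equation}\label{vdata}
\rho_0,u_0\in C^\infty(\T),\quad \rho_0>0,\quad F_0\in C_c^\infty(\T\times\R),\quad
\mu^2\int_\T\frac{|\partial_x\rho_0|^2}{\rho_0^3}\dd x\le K .
\end{equation}

Our first result gives estimates that are uniform in time and viscosity.

\begin{thm}\label{T1}
There are $\mu_0,\varkappa,C>0$, depending only on $\gamma,c_0,\alpha,\bar\rho,\bar n,K$, with the following property. If $0<\mu\le\mu_0$ and \eqref{data}--\eqref{vdata} hold, then the global solution of \eqref{NS} satisfies, for all $t\ge0$,
\begin{gather}
\|e^{\alpha|v|}F(t)\|_{L^1\cap L^\infty}\le C,\qquad H(t)\le3e^{-\varkappa t}H(0),\label{main1}\\
\int_t^{t+1}\!\!\int_\T\big(\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3\big)\dd x\dd t'\le C,\label{main2}\\
\mu^2\int_\T\frac{\rho_x^2}{\rho^3}\dd x+\mu\int_0^\infty\!\!\int_\T\big(u_x^2+\rho^{\gamma-3}\rho_x^2\big)\dd x\dd t'\le C.\label{main3}
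\end{gather}
\end{thm}

Let $(\rho,m,F)$ be weakly continuous in time with $\rho,F\ge0$. Put $u=m/\rho$ where $\rho>0$, and $u=0$ elsewhere. We call this triple a \emph{finite-energy entropy solution} of \eqref{EU} if it takes the initial data, solves \eqref{EU} in distributions, and satisfies
\begin{gather}
H(t)+\int_0^tD\dd t'\le H(0)\quad\text{for all }t\ge0,\label{glob}\\
\partial_t\Big(\frac{\rho u^2}2+\frac P{\gamma-1}\Big)+\partial_x\Big(\frac{\rho u^3}2+\frac{\gamma Pu}{\gamma-1}\Big)\le\rho u(j-nu)\quad\text{in }\mathcal D'((0,\infty)\times\T).\label{loc}
\end{gather}
For nonsmooth solutions the dissipation is understood in its dual form
\begin{equation}\label{dual}
\int_0^tD\dd t'=\sup_{\omega\in C_c^\infty((0,t)\times\T\times\R)}\iiint\big(2(\rho v-m)\omega-2\rho\omega_v-\rho\omega^2\big)F\dd v\dd x\dd t'.
\end{equation}

\begin{thm}\label{T2}
Let $(\rho_0,m_0,F_0)$ satisfy \eqref{data}. Then \eqref{EU} has a global finite-energy entropy solution $(\rho,m,F)$ that satisfies \eqref{main1} and \eqref{main2}.

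More precisely, there are data $(\rho_0^\mu,m_0^\mu,F_0^\mu)$ with masses $\bar\rho,\bar n$ that satisfy \eqref{data}--\eqref{vdata} with a common constant, converge to $(\rho_0,m_0,F_0)$ in $L^1$, and have $H^\mu(0)\to H(0)$. For any such data, every sequence $\mu\to0$ has a subsequence along which the solutions of \eqref{NS} converge to such an entropy solution, in the following sense. For all $1\le p<\infty$,
\begin{gather}
\rho^\mu\to\rho\ \text{ in }L^p(\R_+;L^\gamma),\qquad
(\sqrt{\rho^\mu}u^\mu,n^\mu,j^\mu)\to(\sqrt\rho u,n,j)\ \text{ in }L^p(\R_+;L^2),\label{conv1}\\
\sup_{t\ge0}\big(\|(\rho^\mu-\rho,m^\mu-m)(t)\|_{H^{-1}(\T)}+\|(F^\mu-F)(t)\|_{H^{-1}(\T\times\R)}\big)\to0,\label{conv2}
\end{gather}
where \eqref{conv1} means that the norms of the differences tend to zero.
\end{thm}

By a \emph{classical solution} of \eqref{EU} on $[0,T]$ we mean a $C^1$ solution $(\hat\rho,\hat u,\hat F)$ such that $\hat\rho>0$, $\hat F\ge0$, $\hat F_{vv}$ is continuous, and $e^{\alpha|v|}(\hat F,\hat F_v,\hat F_{vv})$ is bounded. The next result extends the rate $O(\mu)$ of \cite{LNW} to large classical solutions on their interval of existence.

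\begin{thm}\label{T3}
Let $(\hat\rho,\hat u,\hat F)$ be a classical solution on $[0,T]$, and let $(\rho^\mu,u^\mu,F^\mu)$ be as in Theorem \ref{T1}. Set
\[
\mathcal R=\int_\T\Big(\frac12\rho^\mu|u^\mu-\hat u|^2+\Pi(\rho^\mu|\hat\rho)+\int_\R|F^\mu-\hat F|^2e^{\alpha\sqrt{1+v^2}}\dd v\Big)\dd x .
\]
Then $\sup_{[0,T]}\mathcal R\le C_T(\mathcal R(0)+\mu)$, with $C_T$ independent of $\mu$. If $\hat u_{xx}$ is bounded, then $\mu$ can be replaced by $\mu^2$. In particular, every limit in Theorem \ref{T2} coincides with the classical solution with the same data as long as the latter exists.
\end{thm}

Weak solutions cannot be avoided, even for smooth data uniformly close to equilibrium. Write $\sigma(\rho)=\sqrt{c_0\gamma}\,\rho^\theta/\theta$.

\begin{thm}\label{T4}
There are $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and every integer $k\ge C\varepsilon^{-2}$, the system \eqref{EU} has no classical solution on $[0,1/(k\varepsilon)]$ with the data
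\[
u_0=\sigma(\rho_0)-\sigma(1)=\tfrac\varepsilon2\cos(2\pi kx),\qquad F_0=M .
\]
\end{thm}

\begin{rem}
The uniform rate in \eqref{main1} is due to the particles. Without them, the lowest acoustic mode of the linearized Navier-Stokes equations decays at a rate of order $\mu$.
\end{rem}

\begin{rem}
A solution of \eqref{NS} or \eqref{EU} gives the planar solution $\big(\rho,(u,0,0),F\,M(v_2)M(v_3)\big)$ of the corresponding system in \cite{LNW} on $\T^3$. We do not treat large data that depend on several space variables. We also do not prove uniqueness after the first singularity.
\end{rem}

\subsection{Difficulties and strategies in the proofs}
Friction compresses phase space at the rate $\rho$, so $F$ can grow like $\exp\int\rho\dd t$ along a particle path. Velocity diffusion opposes this growth, but it vanishes in vacuum. No pointwise bounds on $\rho$ or $u$ that are uniform in $\mu$ are available. We must therefore show that no particle stays long in very dense fluid or in vacuum.

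We express both facts through one weight. Let
\[
\cT=\partial_t+v\partial_x+\rho(u-v)\partial_v .
\]
Proposition \ref{Pw} gives a function $\varphi=|v|+O(1)$, depending on the solution, such that
\[
\cT\varphi\le-c(1+|v|)-c\rho^{1+\theta}+C\rho .
\]
The weight is built from primitives of fluid entropies, whose derivative along a path is an entropy flux through that path. Lions, Perthame and Tadmor \cite{LPT} observed that odd entropies have coercive fluxes. This controls high densities. A second entropy detects the pressure, which closes vacuum regions. The viscous stress has no useful trace on a particle path. We therefore average the primitives over the fluid interval of mass $2\mu$ whose center of mass is the particle position. At this scale the errors are controlled by the viscous dissipation. An iteration of Alikakos-Moser type \cite{Al}, combined with an interaction functional of Bony type \cite{Bo}, then bounds $F$.

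The decay estimate uses corrections to the free energy, as in the theory of hypocoercivity \cite{DMS}. The difficulty is that $D$ degenerates when either phase is absent. We control the moments of $F$ by a multiplier form of velocity averaging (compare \cite{AL}). Two div-curl identities then control the regions without particles and the regions without fluid. Finally, the compactness of the fluid variables comes from the theorem of Chen and Perepelitsa \cite{CP}.

\subsection{Outline of the paper}
Section 2 contains notation, quoted results and entropy identities. Section 3 bounds $F$ under a bootstrap assumption. Section 4 proves exponential decay and Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 5, and Theorem \ref{T4} in Section 6.

\section{Preliminaries}

\subsection{Notation}
Unless stated otherwise, positive constants $c,C$ and those implied by $\lesssim$ depend only on $\gamma,c_0,\alpha,\bar\rho,\bar n,K$. Subscripts indicate further dependence. We always assume $\mu\le\min\{1,\bar\rho/2\}$. Integrals without a differential are over all space and velocity variables present. We write $\jv=\sqrt{1+v^2}$ and fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

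For a function $h$ on $\T$, let $\bar h=\int h\dd x$, and let $\pin h$ be the primitive of $h-\bar h$ with mean zero. Thus $\pin h=\mathsf k*h$, where $\mathsf k(x)=\frac12-x$ on $(0,1)$ and $\mathsf k'=\delta_0-1$. In particular $\|\pin h\|_{L^\infty}\le\|h\|_{L^1}$. We set
\[
W=(v-u)F+F_v,\quad g=j-nu=\int W\dd v,\quad D_u=\mu\int u_x^2,\quad D_\rho=\mu\int\sigma(\rho)_x^2 .
\]
By the Cauchy-Schwarz inequality, $\int\rho g^2/n\le D$.

\subsection{Useful lemmas}

\begin{lem}[{\cite[Theorems 1.1--1.2, Remark 1.3, Lemma 2.1]{LS}}]\label{Lex}
For $\mu>0$ and data as in \eqref{vdata}, the system \eqref{NS} has a unique global classical solution, with $\rho>0$ and $F\ge0$. Both masses and the total momentum are conserved, and
\begin{equation}\label{en}
H'+D+D_u=0 .
\end{equation}
\end{lem}

By the usual propagation of weighted Sobolev norms, this solution is smooth. On bounded time intervals, $F$ and its derivatives decay faster than every exponential in $v$. We use these qualitative facts only to justify the computations. From \eqref{data} and \eqref{en},
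\begin{equation}\label{en2}
\sup_{t\geq0}\Big(\int(\rho u^2+\rho^\gamma)+\iint v^2F\Big)+\int_0^\infty(D+D_u)\dd t\le C .
\end{equation}

Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^\lambda$, where $\lambda=\frac{1-\theta}{2\theta}>-\frac12$. For $\psi\in C^2(\R)$ and $\sigma=\sigma(\rho)$, define
\begin{equation}\label{al}
a(\rho,w)=\int\psi(w+\sigma s)\dd\nu(s),\qquad
\ell(\rho,w)=\theta\rho\sigma\int s\,\psi(w+\sigma s)\dd\nu(s).
\end{equation}
The weak entropy pair generated by $\psi$ is $\eta^\psi=\rho a(\rho,u)$, $q^\psi=\rho ua(\rho,u)+\ell(\rho,u)$.

\begin{lem}[{\cite[Sections 5--8]{CP}}]\label{Lcc}
Let $(\rho_k,u_k)$, with $\rho_k>0$, be functions on $(0,\infty)\times\R$. Suppose that $\rho_k^{\gamma+1}+\rho_k^{\gamma+\theta}+\rho_k|u_k|^3$ is bounded in $L^1_{\rm loc}$. Suppose also that $\partial_t\eta^\psi(\rho_k,u_k)+\partial_xq^\psi(\rho_k,u_k)$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi\in C_c^2(\R)$. Then a subsequence of $(\rho_k,\rho_ku_k)$ converges almost everywhere.
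\end{lem}

\begin{lem}[\cite{Mu}]\label{Lmu}
Let a sequence be bounded in $W^{-1,p}_{\rm loc}$ for some $p>2$. If it is the sum of a precompact sequence in $H^{-1}_{\rm loc}$ and a bounded sequence in $L^1_{\rm loc}$, then it is precompact in $H^{-1}_{\rm loc}$.
\end{lem}

\begin{lem}[\cite{DLM}]\label{Lav}
Let $(\partial_t+v\partial_x)F_k=\partial_vh_{1,k}+\partial_v^2h_{2,k}$, with $F_k,h_{1,k},h_{2,k}$ bounded in $L^p_{\rm loc}$ for some $p\in(1,2]$. Then $\int F_k\,\omega(v)\dd v$ is precompact in $L^p_{\rm loc}$ for every $\omega\in C_c^\infty(\R)$.
\end{lem}

\subsection{Some properties of the weak entropies}
Differentiating \eqref{al} and integrating by parts in $s$ gives $\ell_w=\rho^2a_\rho$ and $\ell_\rho=P'a_w$. Hence a solution of \eqref{NS} satisfies, with $w=u-b$ for any constant $b$,
\begin{equation}\label{ent}
\begin{gathered}
(\rho a)_t+(\rho ua+\ell-\mu a_wu_x)_x=r,\\
r=\rho a_wg-\mu u_x\int\psi''(w+\sigma s)(u_x+s\sigma_x)\dd\nu .
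\end{gathered}
\end{equation}
Since $\nu$ is even and $\theta\rho\sigma^2\int s^2\dd\nu=P$, we have $|\ell|\le P\sup|\psi'|$. For $\psi(\xi)=\xi$ we have $a=w$ and $\ell=P$. If $\psi$ is odd and nondecreasing, then
\begin{equation}\label{pos}
wa\ge0,\qquad\ell\ge0,\qquad wa+\frac\ell\rho\ge\min\{1,\theta\}\int(w+\sigma s)\psi(w+\sigma s)\dd\nu .
\end{equation}
The first two inequalities follow by pairing $s$ with $-s$, and they imply the third. We also use $\int|w+\sigma s|\dd\nu\ge c(|w|+\sigma)$.

Suppose that $\psi$ has compact support, and put $\beta=\min\{1,1+\lambda\}$. An interval of length $\tau$ has $\nu$-measure at most $C\tau^\beta$. Therefore
\begin{equation}\label{cs}
|a|+|a_w|+\frac{|\ell|}{\rho\sigma}\le C_\psi(1+\sigma)^{-\beta}\,\mathbf 1_{\{|w|\le C_\psi+\sigma\}} .
\end{equation}

\section{Uniform Bound of the Particle Distribution for the NS-VFP System}

In Sections 3 and 4, $(\rho,u,F)$ is the solution from Lemma \ref{Lex} with data satisfying \eqref{data}--\eqref{vdata}. Until Section 4.2 we work on an interval $[0,T]$ on which
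\begin{equation}\label{boot}
\mu\int_0^T\|n-\bar n\|_{L^2}^2\dd t\le1 .
\end{equation}
No constant depends on $T$.

\subsection{A priori estimates}
We begin with the density estimate of Kanel' \cite{Ka}, adapted to the friction term.

\begin{lem}\label{Lbd}
We have $\displaystyle\sup_{[0,T]}\mu^2\int\rho_x^2\rho^{-3}+\int_0^TD_\rho\dd t\le C$.
\end{lem}

\begin{proof}
Let $z=\mu\rho_x/\rho^2$. The continuity equation gives $\rho(z_t+uz_x)=-\mu u_{xx}$, so that $\rho(\partial_t+u\partial_x)(u+z)+P_x=\rho g$. Multiply by $u+z$, note that $\int zP_x=D_\rho$, and add the entropy balance of the particles:
\[
\ddt\Big(\int\Big(\frac12\rho(u+z)^2+\Pi(\rho|\bar\rho)\Big)+\iint\mathfrak h\Big)+D+D_\rho=\mu\int(\log\rho)_x\,g .
\]
By the continuity equations for $\rho$ and $n$, the right side equals
\[
\ddt\,\mu\int n\log\frac\rho{\bar\rho}+\mu\int(n-\bar n)u_x .
\]
The last term has a bounded time integral by \eqref{en2} and \eqref{boot}. Since $\rho(t,\cdot)$ takes the value $\bar\rho$, we have $\mu\|\log(\rho/\bar\rho)\|_{L^\infty}\le\int\rho|z|\lesssim(\int\rho z^2)^{1/2}$. Integration in time and Young's inequality finish the proof.
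\end{proof}

\begin{lem}\label{Lint}
Let $\cE(t)=D_u+\sqrt{D_u}+D_\rho+\int\rho|g|$. For $0\le t_1\le t_2\le T$,
\[
\int_{t_1}^{t_2}\!\!\int(\rho+n)\rho^\gamma\dd x\dd t\lesssim1+t_2-t_1,\qquad\int_{t_1}^{t_2}\cE\dd t\lesssim(1+t_2-t_1)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $Z=\rho+n$, $J=m+j$ and $S=\rho u^2+\int v^2F\dd v$. Then $Z_t+J_x=0$, $J_t+(S+P-\mu u_x)_x=0$ and $\bar J=0$. Hence
\[
\ddt\int J\pin Z=\int(S+P-\mu u_x)(Z-\bar Z)-\int J^2 .
\]
Since $J^2\le ZS$, \eqref{en2} gives
\[
\int PZ\le\ddt\int J\pin Z+C+D_u+\mu\int\rho^2+\mu\|n-\bar n\|_{L^2}^2 .
\]
Here $|\int J\pin Z|\le C$ and $\rho^2\le\frac12\rho P+C$, so the first estimate follows. The second follows from it, from Lemma \ref{Lbd}, and from $\int\rho|g|\le(\int\rho n)^{1/2}D^{1/2}$.
\end{proof}

\subsection{Construction of the weight}

\begin{prop}\label{Pw}
There is a function $\varphi$ on $[0,T]\times\T\times\R$, Lipschitz in $t$ and smooth in $(x,v)$, such that
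\begin{equation}\label{weight}
|\varphi-\jv|+|\varphi_v|+|\varphi_{vv}|\le C,\qquad\cT\varphi\le-c\jv-c\rho^{1+\theta}+C\rho .
\end{equation}
\end{prop}

The leading part of $\varphi$ is a function of $\zeta=v+\pin\rho$. This is the counterpart for the particles of the effective fluid velocity $u+\pin n$ in \cite{LS}. Since $\partial_t\pin\rho=\bar m-m$, we have
\begin{equation}\label{zeta}
|\zeta-v|\le\bar\rho,\qquad\cT\zeta=\bar m-\bar\rho v,\qquad\cT\langle\zeta\rangle\le-\bar\rho\jv+C_0 .
\end{equation}

We next define the averaging. Regard $\rho$ and $u$ as periodic functions on $\R$. Let $y$ be a mass coordinate, so that $y_x=\rho$ and $y_t=-m$. Its inverse $X(t,y)$ satisfies $X_y=1/\rho$ and $X_t=u$. Since $X$ is increasing and onto, the equation
\[
\frac1{2\mu}\int_{\tilde y-\mu}^{\tilde y+\mu}X(t,y)\dd y=x
\]
defines a smooth function $\tilde y(t,x)$. The interval $I=I(t,x)=[X(t,\tilde y-\mu),X(t,\tilde y+\mu)]$ has fluid mass $2\mu$ and center of mass $x$. Thus $x\in I$, $|I|\le1$ and $I(t,x+1)=I(t,x)+1$. Set
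\[
\tilde h(t,x)=\frac1{2\mu}\int_I\rho h\dd x',\qquad\rho_I=\frac{2\mu}{|I|},\qquad\rho_+=\max_I\rho,\qquad\rho_-=\min_I\rho .
\]
Both $\rho(t,x)$ and $\rho_I$ lie in $[\rho_-,\rho_+]$.

\begin{lem}\label{Lcell}
For every smooth $h(t,x)$,
\begin{equation}\label{chain}
(\partial_t+v\partial_x)\tilde h=\widetilde{h_t+uh_x}+\rho_I(v-\tilde u)\,\widetilde{h_x/\rho}.
\end{equation}
Moreover,
\begin{equation}\label{cell}
\mu\widetilde{|u_x|}+\rho_I\osc_Iu\lesssim\rho_++D_u,\qquad\rho_+^{\gamma/2}-\rho_-^{\gamma/2}\lesssim D_\rho^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $\tilde h$ as the average of $h(t,X(t,y))$ over $|y-\tilde y|\le\mu$. Differentiation gives
\[
(\partial_t+v\partial_x)\tilde h=\widetilde{h_t+uh_x}+\widetilde{h_x/\rho}\;(\partial_t+v\partial_x)\tilde y .
\]
Since $\widetilde{1/\rho}=1/\rho_I$, the choice $h=x$ shows that $(\partial_t+v\partial_x)\tilde y=\rho_I(v-\tilde u)$. This proves \eqref{chain}. The Cauchy-Schwarz inequality and $\int_I\rho=2\mu$ give
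\begin{gather*}
\mu\widetilde{|u_x|}=\frac12\int_I\rho|u_x|\le(\rho_+D_u)^{1/2},\qquad
\rho_I\osc_Iu\le\rho_I|I|^{1/2}\|u_x\|_{L^2}\le(2\rho_+D_u)^{1/2},\\
\osc_I\rho^{\gamma/2}\lesssim\int_I\sqrt\rho\,|\sigma_x|\le(2D_\rho)^{1/2}.
\end{gather*}
These imply \eqref{cell}.
\end{proof}

Let $\psi$ be smooth and bounded with bounded derivatives. For $b\in\R$ define
\[
\Phi=\pin\big(\rho\,a(\rho,u-b)\big),\qquad\Psi^\psi(t,x,b)=\tilde\Phi(t,x).
\]
Then $|\partial_b^k\Psi^\psi|\le\bar\rho\sup|\psi^{(k)}|$. By \eqref{ent},
\[
\Phi_t+u\Phi_x=\overline{\rho ua+\ell-\mu a_wu_x}-u\,\overline{\rho a}-\ell+\mu a_wu_x+\pin r,\qquad
\frac{\Phi_x}\rho=a-\frac{\overline{\rho a}}\rho .
\]
Also $\|r\|_{L^1}+\mu\|a_wu_x\|_{L^1}\le C_\psi\cE$. Lemma \ref{Lcell} therefore gives, for fixed $b$ and uniformly in $b$,
\begin{equation}\label{flux}
(\partial_t+v\partial_x)\Psi^\psi\le\overline{\rho(u-v)a+\ell}-\big(\tilde\ell+\rho_I(\tilde u-v)\tilde a\big)+C_\psi(\rho_++\cE).
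\end{equation}
We apply this with two choices of $\psi$. Put
\[
N=\rho_I|\tilde u-v|+\rho_+^{1+\theta}.
\]

\begin{lem}\label{Lhigh}
The function $\Psi_1=\Psi^{\tanh}(t,x,\zeta)$ satisfies $\cT\Psi_1\le-c_1N+C_1(\jv+\cE)$.
\end{lem}

\begin{proof}
Fix $(t,x,v)$, and let $b=\zeta(t,x,v)$ and $w=u(t,\cdot)-b$. We have $|a|\le1$ and $|\ell|\le\min\{P,\theta\rho\sigma\}$. Hence the mean in \eqref{flux} and the term $\partial_b\Psi^{\tanh}\cT\zeta$ are $O(\jv)$. On $I$, \eqref{zeta} and \eqref{cell} give
\begin{equation}\label{repl}
\rho_I|w-(\tilde u-v)|\lesssim\rho_++D_u .
\end{equation}
We claim that, at every point of $I$,
\begin{equation}\label{claim}
\ell+\rho_Iwa\ge c\big(\rho_I|w|+\rho_+^{1+\theta}\big)-C(1+\rho_++D_\rho).
\end{equation}
Since $\xi\tanh\xi\ge|\xi|-1$, \eqref{pos} gives $wa+\ell/\rho\ge c(|w|+\sigma)-1$, and both terms on the left are nonnegative.

If $\rho_-\ge\rho_+/2$, then $\ell+\rho_Iwa\ge\frac12\rho_+(wa+\ell/\rho)$ and $\sigma\ge c\rho_+^\theta$. This gives \eqref{claim}. If $\rho_-<\rho_+/2$, then $\rho_+^\gamma\lesssim D_\rho$ by \eqref{cell}, so $\rho_+^{1+\theta}\lesssim1+D_\rho$. In this case \eqref{claim} follows from $\ell\ge0$ and $wa\ge c|w|-1-\theta\sigma$.

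Averaging \eqref{claim} over $I$ and using \eqref{repl} on both sides, we get
\[
\tilde\ell+\rho_I(\tilde u-v)\tilde a\ge cN-C(1+\rho_++\cE).
\]
Insert this in \eqref{flux} and use $C\rho_+\le\frac c2\rho_+^{1+\theta}+C'$.
\end{proof}

\begin{lem}\label{Lvac}
There are constants $c_2,C_2$ with the following property. For each large $\Lambda$ there is a smooth function $\Psi_2(t,x)$ such that $|\Psi_2|\le C_\Lambda$ and, for every $\delta\in(0,1)$,
\[
\cT\Psi_2\le-c_2+\frac{C_2}\Lambda\jv+\delta N+C_{\Lambda,\delta}\big(\jv\rho_++\cE\big).
\]
\end{lem}

\begin{proof}
Choose an odd $\psi\in C_c^\infty(\R)$ with
\[
\psi(\xi)=-\xi\ \text{ for }|\xi|\le\Lambda,\qquad|\psi(\xi)|\le|\xi|,\qquad\psi'\le1/\Lambda .
\]
Let $b(t)=\bar m(t)/\bar\rho$, $w=u-b(t)$ and $\Psi_2=\Psi^\psi(t,x,b(t))$. Then $|b|\le C$ and $|b'|\lesssim\int\rho|g|\le\cE$. So it remains to estimate the terms in \eqref{flux}.

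We start with the mean. We have $\overline{\rho w}=0$ and $\int\rho(|w|+\sigma)^2\le C$. Since $|\psi(\xi)+\xi|\le2\xi^2/\Lambda$, it follows that $|\overline{\rho a}|=|\overline{\rho(a+w)}|\le C/\Lambda$. Applying \eqref{pos} to the odd nondecreasing function $\xi/\Lambda-\psi(\xi)$ gives
\[
\rho wa+\ell\le(\rho w^2+P)/\Lambda\quad\text{on }\T .
\]
On the set $\Omega=\{|w|+\sigma\le\Lambda\}$ we have $\rho wa+\ell=-\rho w^2-P$. For large $\Lambda$, Chebyshev's inequality gives $\int_\Omega\rho\ge\bar\rho/2$. By Jensen's inequality, $\int_\Omega P\ge P(\bar\rho/2)=:c_2$. Hence
\[
\overline{\rho(u-v)a+\ell}=\overline{\rho wa+\ell}+(b-v)\overline{\rho a}\le-c_2+C_2\jv/\Lambda .
\]

For the local terms, \eqref{cs} implies
\[
|\ell|\le\delta\rho^{1+\theta}+C_{\Lambda,\delta}\rho,\qquad|wa|\le\delta|w|+C_{\Lambda,\delta},\qquad|a|\le C_\Lambda .
\]
On $I$ we have $\rho_I|w-(\tilde u-v)|\lesssim\jv\rho_++D_u$ by \eqref{cell}. Therefore
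\[
|\tilde\ell|+\rho_I|\tilde u-v||\tilde a|\le\delta N+C_{\Lambda,\delta}(\jv\rho_++D_u),
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pw}]
Let $L=C_0/c_2$. Choose $\varepsilon$, $\Lambda$ and $\delta$, in this order, so that
\[
\varepsilon C_1\le\bar\rho/10,\qquad LC_2/\Lambda\le\bar\rho/10,\qquad L\delta\le\varepsilon c_1/2 .
\]
For $R\ge1$ put
\[
\varphi_0=\langle\zeta\rangle+\varepsilon\Psi_1+L\chi(\zeta/R)\Psi_2 .
\]
By \eqref{zeta} and Lemmas \ref{Lhigh}--\ref{Lvac},
\[
\cT\varphi_0\le-\frac45\bar\rho\jv-\frac{\varepsilon c_1}2N+C_R(\rho_++\cE)
+\Big[C_0\big(1-\chi(\zeta/R)\big)+\frac LR\chi'(\zeta/R)\Psi_2\cT\zeta\Big].
\]
The bracket vanishes for $|\zeta|\le R$ and is bounded independently of $R$. Fix $R$ so large that it is at most $\bar\rho\jv/5$. By \eqref{cell}, $\rho_+\lesssim\rho+D_\rho^{1/\gamma}$. Since $\gamma>1$, this gives $C_R\rho_+\le C(\rho+D_\rho)+\bar\rho/5$. Thus
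\[
\cT\varphi_0\le-\frac25\bar\rho\jv-c\rho^{1+\theta}+C\rho+C_3\cE(t).
\]
Finally, set
\[
\varphi_1(t)=\max_{0\le t_1\le t}\int_{t_1}^t\big(C_3\cE-\bar\rho/5\big)\dd t' .
\]
This function is Lipschitz, and $\varphi_1'\ge C_3\cE-\bar\rho/5$ almost everywhere. Lemma \ref{Lint} gives $0\le\varphi_1\le C$. Then $\varphi=\varphi_0-\varphi_1$ satisfies \eqref{weight}.
\end{proof}

\subsection{The pointwise bound}

\begin{prop}\label{PF}
We have $\sup_{[0,T]}\|e^{\alpha|v|}F\|_{L^1\cap L^\infty}\le C$.
\end{prop}

\begin{proof}
Let $G=Fe^{\alpha\varphi}$. For $p=2^k$, $k\ge0$, let $U=G^p$ and $A_p=\sup_{[0,T]}\iint U<\infty$. From $\cT F=\rho F+\rho F_{vv}$ and \eqref{weight},
\begin{equation}\label{sub}
\begin{aligned}
U_t+vU_x+(\rho(u-v)U)_v\le{}&\rho U_{vv}-2\alpha\rho\varphi_vU_v-\frac{4(p-1)}p\rho|\partial_vG^{p/2}|^2\\
&+p\big(-c\jv-c\rho^{1+\theta}+C\rho\big)U .
\end{aligned}
\end{equation}
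Integrate, using $|\varphi_{vv}|\le C$ and $-c\rho^{1+\theta}+C\rho\le-\rho+C'\min\{\rho,1\}$. This gives
\begin{equation}\label{Lp}
\ddt\iint G^p+\frac{4(p-1)}p\iint\rho|\partial_vG^{p/2}|^2+cp\iint(\jv+\rho)G^p\le Cp\iint\min\{\rho,1\}G^p .
\end{equation}
For $p=1$, large velocities on the right are absorbed on the left, and bounded velocities contribute at most $C\bar n$. Thus $A_1\le C$. For every $p$ and every time interval $J\subset[0,T]$ of length at most one, \eqref{Lp} also gives
\begin{equation}\label{mom}
\int_J\iint(\jv+\rho)U\dd v\dd x\dd t\le CA_p .
\end{equation}

Let a prime denote evaluation at $(t,x',v')$, and set
\[
\mathcal J=\iiiint\omega\,UU',\qquad\omega=1+\mathsf k(x-x')\tanh(\zeta'-\zeta).
\]
We have $0\le\omega\le2$, and the first two velocity derivatives of $\omega$ are bounded. When $x=x'$ we have $\zeta-\zeta'=v-v'$. Hence, by \eqref{zeta}, the derivative of $\omega$ along the flow of $\cT$ in both sets of variables is
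\[
-\delta_0(x-x')(v-v')\tanh(v-v')+O(|v|+|v'|).
\]
Apply \eqref{sub} to $U$ and to $U'$, and integrate by parts. We obtain
\[
\ddt\mathcal J+\mathcal C_p\le CA_p\iint(p+\jv+\rho)U,
\]
where
\[
\mathcal C_p=\iiint(v-v')\tanh(v-v')\,U(t,x,v)U(t,x,v')\dd v\dd v'\dd x .
\]
Together with \eqref{mom}, this shows
\begin{equation}\label{bony}
\int_J\mathcal C_p\dd t\le CpA_p^2 .
\end{equation}

For fixed $(t,x)$ and $\xi\in\R$,
\[
\int U^2\dd v-\int U(v)U(v+\xi)\dd v=\frac12\int|U(v+\xi)-U(v)|^2\dd v\le\frac{\xi^2}2\int U_v^2\dd v .
\]
Average over $\xi\in[\tau,2\tau]$, where $0<\tau\le1$, and use $\xi\tanh\xi\ge c\tau^2$. It follows that
\[
\iint\min\{\rho,1\}U^2\le2\tau^2\iint\rho U_v^2+C\tau^{-3}\mathcal C_p .
\]
Take $\tau$ to be a small constant times $p^{-1/2}$, and insert this in \eqref{Lp} with exponent $2p$:
\[
\ddt\iint G^{2p}+c\iint G^{2p}\le Cp^{5/2}\mathcal C_p .
\]
By \eqref{bony} and Gronwall's inequality, $A_{2p}\le K_1^{2p}+Cp^{7/2}A_p^2$, where $K_1=\|G(0)\|_{L^1\cap L^\infty}\le C$. The numbers $B_k=\max\{K_1,A_{2^k}^{2^{-k}}\}$ therefore satisfy
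\[
B_{k+1}\le(C2^{4k})^{2^{-k-1}}B_k .
\]
The product of these factors converges. Letting $k\to\infty$ gives $G\le C$.
\end{proof}

\section{Exponential Time Decay Uniformly in the Viscosity}

\subsection{A Lyapunov inequality}

\begin{prop}\label{Pdec}
Under \eqref{boot}, $H(t)\le3e^{-\varkappa t}H(0)$ on $[0,T]$, with $\varkappa>0$ independent of $\mu$ and $T$.
\end{prop}

\begin{proof}
Put $f=F-\bar nM$. By Proposition \ref{PF},
\begin{equation}\label{ptw}
\int\big(\jv^2F+\mathfrak h\big)\dd v\le C\quad\text{for every }(t,x).
\end{equation}
Since $\mathfrak h\ge(\sqrt F-\sqrt{\bar nM})^2$, we also have $f^2\lesssim e^{-\alpha|v|}\mathfrak h$. Consequently
\begin{equation}\label{basic}
\|\jv f\|^2_{L^1\cap L^2}+\|(n-\bar n,j)\|_{L^2}^2+\|(\rho-\bar\rho,m)\|_{L^1}^2\lesssim H,\qquad\iint\jv\rho|W|\lesssim\sqrt D .
\end{equation}

For functions of time, write $\mathcal A\preceq\mathcal B$ if
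\[
\mathcal A\le\mathcal B+\ddt\mathcal I+C(D+D_u)\quad\text{for some }\mathcal I\text{ with }|\mathcal I|\le CH .
\]
Call $\mathcal A\ge0$ \emph{negligible} if $\mathcal A\preceq\delta H$ for every $\delta>0$, where $\mathcal I$ and $C$ may depend on $\delta$. Clearly $D$ and $D_u$ are negligible, and so are sums of negligible quantities. If for every $\delta$ we have $\mathcal A\preceq\delta H+C_\delta\mathcal B$ with $\mathcal B$ negligible, then $\mathcal A$ is negligible. This applies in particular to $\mathcal A=\sqrt{H\mathcal B}$. We show that $H$ itself is negligible.

\smallskip
\emph{Step 1: fluctuations of the particle moments.}
We have $f_t+vf_x=(\rho W)_v$. Let $\vartheta(v)$ be $1$ or $v$. For $\tau>0$ set
\[
B(v,v')=\vartheta(v)\vartheta(v')\frac{v'-v}{(v'-v)^2+\tau^2},\qquad
\mathcal I=\iiint B(v,v')\,(\pin f)(x,v)\,f(x,v').
\]
Then $|B|+|\nabla B|\le C_\tau\jv\langle v'\rangle$. Write $f^\circ=f-\bar f$. By \eqref{basic}, $|\mathcal I|\le C_\tau H$ and
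\[
\ddt\mathcal I\ge\iiint\Big(1-\frac{\tau^2}{(v'-v)^2+\tau^2}\Big)(\vartheta f^\circ)(x,v)\,(\vartheta f^\circ)(x,v')-C_\tau\sqrt{HD}.
\]
By Young's convolution inequality, the fraction contributes at most $\pi\tau\|\vartheta f^\circ\|_{L^2}^2\le C\tau H$. Since $\tau$ is arbitrary, $\|n-\bar n\|_{L^2}^2$ and $\|j-\bar j\|_{L^2}^2$ are negligible.

\smallskip
\emph{Step 2: weighted moments.}
For $R\ge2\bar\rho$ we have $\int_{\{\rho>R\}}\rho\lesssim R^{1-\gamma}H$. Since $n$ and $j$ are bounded, splitting at $\rho=R$ shows that
\[
\mathcal N_0=\int(1+\rho)\big((n-\bar n)^2+(j-\bar j)^2\big)
\]
is negligible. Since $\bar m=-\bar j$,
\[
(\bar\rho+\bar n)\bar j=\int\rho g-\int\rho(j-\bar j)+\int\rho u(n-\bar n).
\]
Thus $\bar j^2\lesssim D+\mathcal N_0$ by \eqref{en2} and \eqref{basic}. Hence $\mathcal N=\mathcal N_0+\int(1+\rho)j^2$ is negligible.

Next, $j^2/n\lesssim j^2+(n-\bar n)^2$. This is clear where $n\ge\bar n/2$. Elsewhere it follows from $j^2/n\le\int v^2F\dd v\le C$. As $nu=j-g$, we conclude that
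\begin{equation}\label{nu2}
\int\rho nu^2\lesssim D+\mathcal N .
\end{equation}

\smallskip
\emph{Step 3: the fluid energy.}
If $Z_t+J_x=0$, the momentum equation gives
\begin{equation}\label{dc}
\ddt\int m\,\pin Z=\int\big(\rho u^2+P-P(\bar\rho)-\mu u_x\big)(Z-\bar Z)-\int m(J-\bar J)+\int\rho g\,\pin Z .
\end{equation}
For $Z=\rho$ and for $Z=n$, \eqref{basic} shows that $|\int m\pin Z|\lesssim H$ and that the last term is $O(\sqrt{HD})$. Let
\[
\mathcal G=\int(P-P(\bar\rho))(\rho-\bar\rho).
\]
Comparing the integrands gives
\begin{equation}\label{G}
\|\rho-\bar\rho\|_{L^2}^2+\int\Pi(\rho|\bar\rho)+|\{\rho<\bar\rho/2\}|\lesssim\mathcal G .
\end{equation}

Take first $(Z,J)=(\rho,m)$ in \eqref{dc}. The terms $\int\rho^2u^2$ cancel, and the viscous term is at most $\mathcal G/2+CD_u$. Hence
\begin{equation}\label{G2}
\mathcal G\preceq2\bar\rho\int\rho u^2+C\sqrt{HD},\qquad\text{and in particular}\qquad\mathcal G\preceq CH .
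\end{equation}
Next take $(Z,J)=(n,j)$. With \eqref{nu2} we get
\[
\bar n\int\rho u^2\preceq C\mathcal N+C\sqrt{H(D+D_u+\mathcal N)}+\int(P-P(\bar\rho))(n-\bar n).
\]
On $\{\rho\le R\}$ we have $|P-P(\bar\rho)|^2\le C_R\Pi(\rho|\bar\rho)$. On $\{\rho>R\}$ we have $|n-\bar n|\le CR^{-1}(\rho-\bar\rho)$. So the last integral is at most $C_R\sqrt{H\mathcal N}+CR^{-1}\mathcal G$. Since $R$ is arbitrary and $\mathcal G\preceq CH$, the quantity $\int\rho u^2$ is negligible. By \eqref{G2} and \eqref{G}, so are $\mathcal G$ and $\int\Pi(\rho|\bar\rho)$.

\smallskip
\emph{Step 4: the particle entropy.}
The Gaussian logarithmic Sobolev inequality \cite{Gr} states that $\int F\log\frac F{nM}\dd v\le\frac12\int|F_v+vF|^2F^{-1}\dd v$. Since $F_v+vF=W+uF$, it gives
\[
\int\mathfrak h\dd v\le\frac{(n-\bar n)^2}{\bar n}+\int\frac{W^2}F\dd v+nu^2 .
\]
Use this where $\rho\ge\bar\rho/2$, and use \eqref{ptw} elsewhere. By \eqref{nu2} and \eqref{G}, $\iint\mathfrak h\lesssim D+\mathcal N+\mathcal G$.

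\smallskip
We have shown that $H$ is negligible. Taking $\delta=\frac12$, we find $C_*$ and $\mathcal I$ such that
\[
H\le\ddt\mathcal I+C_*(D+D_u),\qquad|\mathcal I|\le C_*H .
\]
The functional $\mathcal L=2C_*H-\mathcal I$ satisfies $C_*H\le\mathcal L\le3C_*H$, and $\mathcal L'\le-H$ by \eqref{en}. The result follows with $\varkappa=1/(3C_*)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Whenever \eqref{boot} holds, \eqref{basic} and Proposition \ref{Pdec} give
\[
\mu\int_0^T\|n-\bar n\|_{L^2}^2\dd t\le C\mu .
\]
Choose $\mu_0$ with $C\mu_0\le\frac12$. By continuity, \eqref{boot} then holds for every $T$. This proves \eqref{main1} and \eqref{main3}. Lemma \ref{Lint} gives the bound on $\rho^{\gamma+1}$ in \eqref{main2}.

It remains to bound $\rho|u|^3+\rho^{\gamma+\theta}$. On the line this is done in \cite{LPT,CP} by integrating an entropy identity from infinity. On the torus we pair two entropies instead. Let $\psi_0(\xi)=\chi(\xi/\Lambda)$ and $\psi_1(\xi)=\xi\langle\xi\rangle$. Write \eqref{ent}, with $b=0$, as
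\[
\partial_t\eta_i+\partial_xQ_i=r_i,\qquad Q_i=q_i-\mu u_x\partial_wa_i,\qquad i=0,1 .
\]
By \eqref{en2} we can fix $\Lambda$ so that $\bar\eta_0\ge\bar\rho/2$. By \eqref{pos}, $q_1\ge c\rho(|u|+\sigma)^3$. We have
\begin{equation}\label{pair}
\bar\eta_0\bar Q_1=-\ddt\int\eta_1\pin\eta_0+\int(\eta_0Q_1-\eta_1Q_0)+\bar\eta_1\bar Q_0+\int\big(r_1\pin\eta_0+\eta_1\pin r_0\big).
\end{equation}
Note that $|\partial_wa_i|\lesssim1+|u|+\sigma$, that $\|u\|_{L^\infty}\le C+\|u_x\|_{L^2}$, and that $\int\rho g^2\lesssim D$ because $n$ is bounded. Hence $\|\eta_i\|_{L^1}\le C$ and
\[
\|r_i\|_{L^1}+|\bar Q_0|+|\bar Q_1-\bar q_1|\lesssim1+D+D_u+D_\rho .
\]
By \eqref{cs},
\[
|\eta_0Q_1-\eta_1Q_0|\lesssim\rho^2(1+\sigma)^{3-\beta}+\mu|u_x|\,\rho(1+\sigma)^{2-\beta}.
\]
If $\gamma\le3$, then $\beta=1$, and the right side is $O(1+\rho^{\gamma+1}+\mu u_x^2)$. If $\gamma>3$, then $\theta>1$ and $\beta\theta=\frac{1+\theta}2$. The first term then grows like $\rho^{(3+5\theta)/2}$, and $\frac{3+5\theta}2<1+3\theta=\gamma+\theta$. The coefficient of $\mu|u_x|$ grows like $\rho^{(\gamma+\theta)/2}$. In both cases, for every $\delta>0$,
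\[
|\eta_0Q_1-\eta_1Q_0|\le\delta\rho^{\gamma+\theta}+C_\delta\big(1+\rho^{\gamma+1}+\mu u_x^2\big).
\]
Since $\rho\sigma^3$ is a constant multiple of $\rho^{\gamma+\theta}$, integrating \eqref{pair} over $[t,t+1]$ with $\delta$ small proves \eqref{main2}. \qed

\section{Justification of the Vanishing Viscosity Limit}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the data.}
Mollify $(\rho_0,m_0)$ at scale $\delta$, and take the convex combination with $(\bar\rho,0)$ with weights $1-\delta$ and $\delta$. Truncate and mollify $F_0$, and rescale it to have mass $\bar n$. Add a constant, which tends to zero with $\delta$, to the velocity so that the total momentum vanishes. The fluid energies converge by Jensen's inequality and Fatou's lemma. The particle entropies converge by dominated convergence. If $\delta=\delta(\mu)\to0$ slowly enough, then \eqref{vdata} holds. So data with the stated properties exist. Theorem \ref{T1} applies to any such family.

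\smallskip
\emph{Step 2: compactness of the fluid.}
Let $\psi\in C_c^2(\R)$. By \eqref{ent},
\[
\partial_t\eta^\psi+\partial_xq^\psi=(\mu a_wu^\mu_x)_x+r .
\]
By Theorem \ref{T1}, $\mu a_wu_x^\mu\to0$ in $L^2$, and $r$ is bounded in $L^1_{\rm loc}$. By \eqref{cs},
\[
|\eta^\psi|+|q^\psi|\le C_\psi\big(\rho^\mu+(\rho^\mu)^{(\gamma+1)/4}\big).
\]
The right side is bounded in $L^p_{\rm loc}$ for $p=\min\{\gamma+1,4\}>2$. Lemmas \ref{Lmu} and \ref{Lcc} give a subsequence with $(\rho^\mu,m^\mu)\to(\rho,m)$ almost everywhere.

For every measurable $\Omega\subset(0,T)\times\T$, H\"older's inequality and \eqref{main2} give
\[
\iint_\Omega\rho^\mu(1+|u^\mu|+\sigma^\mu)^2\dd x\dd t\le C_T\Big(\iint_\Omega\rho^\mu\dd x\dd t\Big)^{1/3}.
\]
So this integrand is equi-integrable, and it tends to zero in $L^1$ on $\{\rho=0\}$. In particular $m=0$ there. By Vitali's theorem, $\sqrt{\rho^\mu}u^\mu\to\sqrt\rho u$ in $L^2((0,T)\times\T)$, and
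\begin{equation}\label{strong}
Z(\rho^\mu,u^\mu)\to Z(\rho,u)\quad\text{in }L^1((0,T)\times\T)
\end{equation}
for every continuous $Z$ with $|Z|\le C_Z\,\rho(1+|u|+\sigma)^2$.

\smallskip
\emph{Step 3: the equations and the convergence.}
Along a further subsequence, $e^{\alpha|v|}F^\mu\rightharpoonup e^{\alpha|v|}F$ weakly$^*$ in $L^\infty$. Every coupling term in \eqref{NS} is a product of $\rho^\mu$ or $m^\mu$, which converge strongly in $L^1$, with a factor that converges weakly$^*$ in $L^\infty$. Hence the limit solves \eqref{EU}. Since $m^\mu$ is bounded in $L^\infty(\R_+;L^{2\gamma/(\gamma+1)})$, Lemma \ref{Lav} applies. Together with \eqref{main1}, it shows that $(n^\mu,j^\mu)\to(n,j)$ in $L^2((0,T)\times\T)$.

The functions $\rho^\mu(t)$, $m^\mu(t)$ and $F^\mu(t)$ stay in compact subsets of $H^{-1}$. By \eqref{NS}, their pairings with test functions are equicontinuous in time. The Arzel\`a-Ascoli theorem gives convergence in $C([0,T];H^{-1})$, so the initial data are attained. Thus \eqref{conv1} and \eqref{conv2} hold on every bounded time interval.

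The functional $H$ is convex and lower semicontinuous, and each integral in \eqref{dual} passes to the limit. This proves \eqref{glob} and \eqref{main1} for the limit, and Fatou's lemma gives \eqref{main2}. For the viscous solutions and for the limit,
\[
\|\rho-\bar\rho\|_{L^\gamma}^{\max\{2,\gamma\}}+\|(\sqrt\rho u,n-\bar n,j)\|_{L^2}^2+\|F-\bar nM\|_{L^2}^2\lesssim H\lesssim e^{-\varkappa t}.
\]
So the contribution of $t\ge T$ to \eqref{conv1} and \eqref{conv2} tends to zero as $T\to\infty$, uniformly in $\mu$. Both statements follow on $\R_+$.

\smallskip
\emph{Step 4: the local energy inequality.}
The cubic energy flux is not covered by \eqref{strong}, so we truncate the energy slowly. Define $\psi_k$ by
\[
\psi_k(0)=\psi_k'(0)=0,\qquad\psi_k''(\xi)=\chi\big(k^{-1}\log\langle\xi\rangle\big).
\]
Subtract the constant $\psi_k''(|u|+\sigma)$ and use that $\nu$ is even. This gives
\[
\Big|\int s\,\psi_k''(u+\sigma s)\dd\nu\Big|\le\frac Ck\int\log\frac{|u|+\sigma}{|u+\sigma s|}\dd\nu\le\frac Ck .
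\]
For the last inequality, the ratio is at most $3$ when $|u|\ge2\sigma$. Otherwise it is at most $3/|s+u/\sigma|$, and the density of $\nu$ is in $L^2$. Since $\psi_k''\ge0$, \eqref{ent} shows that the viscous solutions satisfy
\[
\partial_t\eta^{\psi_k}+\partial_xq^{\psi_k}\le(\mu a_wu_x)_x+\rho a_w(j-nu)+\frac Ck\,\mu|u_x\sigma_x| .
\]
For fixed $k$ the function $\psi_k'$ is bounded. Hence the first term on the right tends to zero in distributions, and \eqref{strong} applies to $\eta^{\psi_k}$, $q^{\psi_k}$, $\rho a_w$ and $\rho ua_w$. The last term has $L^1$ norm at most $C/k$ by \eqref{main3}.

Let $\mu\to0$ and then $k\to\infty$. The second limit is justified by dominated convergence, since $0\le\psi_k\le\xi^2/2$, $|\psi_k'|\le|\xi|$ and $\rho(|u|+\sigma)^3\in L^1_{\rm loc}$. The function $\xi^2/2$ generates the energy pair in \eqref{loc}, with $a_w=u$. This proves \eqref{loc}. \qed

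\subsection{Proof of Theorem \ref{T3}}
We use the relative energy method \cite{Da}. We drop the superscript $\mu$, and constants may now depend on the classical solution. Let $w=u-\hat u$, $f=F-\hat F$ and $\hat g=\int(v-\hat u)\hat F\dd v$. Put
\[
h(t,x)=\Big(\int f^2e^{\alpha\jv}\dd v\Big)^{1/2}.
\]
By Theorem \ref{T1}, $h\le C$. We have $|\rho-\hat\rho|^2\lesssim\Pi(\rho|\hat\rho)$ where $\rho\le2\max\hat\rho$, and $\rho\lesssim\Pi(\rho|\hat\rho)$ elsewhere. Therefore
\begin{equation}\label{hb}
\int\big(\rho h^2+|\rho-\hat\rho|h+\rho|w|h\big)\lesssim\mathcal R .
\end{equation}

The difference $f$ solves
\[
\cT f=\rho f+\rho f_{vv}+(\rho-\hat\rho)\big((v-\hat u)\hat F+\hat F_v\big)_v-\rho w\hat F_v .
\]
Multiply by $2fe^{\alpha\jv}$, integrate, and use $\cT\jv\le\rho|u|\le\rho(|w|+C)$. By \eqref{hb}, $\ddt\int h^2\lesssim\mathcal R$. For the fluid,
\[
\ddt\int\Big(\frac12\rho w^2+\Pi(\rho|\hat\rho)\Big)
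=-\int\hat u_x\big(\rho w^2+(\gamma-1)\Pi(\rho|\hat\rho)\big)+\int\rho w(g-\hat g)-\mu\int u_xw_x .
\]
Since $g-\hat g=\int(v-\hat u)f\dd v-nw$, the first two terms are at most $C\mathcal R$. The last is at most $\mu\int\hat u_x^2\le C\mu$. Gronwall's inequality gives the first estimate.

If $\hat u_{xx}$ is bounded, write the last term as $-\mu\|w_x\|_{L^2}^2+\mu\int\hat u_{xx}w$. The set $V=\{\rho<\frac12\min\hat\rho\}$ has measure $|V|\lesssim\min\{1,\mathcal R\}$. Also $\|w\|_{L^\infty}\lesssim\sqrt{\mathcal R}+\|w_x\|_{L^2}$. Hence
\[
\|w\|_{L^1}\lesssim\sqrt{\mathcal R}+|V|\|w\|_{L^\infty}\lesssim\sqrt{\mathcal R}\,(1+\|w_x\|_{L^2}).
\]
So the last term is at most $C(\mathcal R+\mu^2)$, which gives the second estimate. Finally, if the data in Theorem \ref{T2} are those of the classical solution, the assumed convergence of the data and of $H^\mu(0)$ implies $\mathcal R(0)\to0$. This proves the last assertion. \qed

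\section{Breakdown of Classical Solutions to the Euler-VFP System}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that a classical solution exists on $[0,t_*]$, where $t_*=1/(k\varepsilon)\le1$. The Riemann invariants $z_\pm=u\pm\sigma$ satisfy
\[
\big(\partial_t+(u\pm\theta\sigma)\partial_x\big)z_\pm=g,\qquad z_+(0)=\sigma(1)+\varepsilon\cos(2\pi kx),\qquad z_-(0)=-\sigma(1).
\]
As long as $|z_\pm\mp\sigma(1)|\le\sigma(1)/2$, both $\rho$ and $u$ are bounded by constants depending only on $\gamma$ and $c_0$. Then $Ce^{Ct-\jv}$ is a supersolution of the kinetic equation for large $C$. The maximum principle gives $|g|\le C_4$, with $C_4$ independent of $\varepsilon$ and $k$.

Let $k\ge4C_4\varepsilon^{-2}$, so that $C_4t_*\le\varepsilon/4$. For small $\varepsilon_0$, a continuity argument shows that these bounds hold on all of $[0,t_*]$. Each $z_\pm$ therefore changes by at most $\varepsilon/4$ along its characteristics.

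Consider the two characteristics of speed
\[
u+\theta\sigma=\frac{1+\theta}2z_++\frac{1-\theta}2z_-
\]
that start at $x=0$ and $x=1/(2k)$. Throughout $[0,t_*]$, the speed of the first exceeds that of the second by at least
\[
\frac{1+\theta}2\cdot\frac{3\varepsilon}2-\frac{|1-\theta|}2\cdot\frac\varepsilon2>\frac\varepsilon2 .
\]
They meet before the time $t_*$. This contradicts the uniqueness of integral curves of a $C^1$ vector field.
\end{proof}

\end{document}
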